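\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\var{\mathbb{V}\mathrm{ar}}
\def\cov{\mathbb{C}\mathrm{ov}}
\def\one{{\bf 1}}
\def\F{{\mathcal F}}
\def\eps{\epsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Asymptotic normality\\ in monotone allocation schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A generalized allocation scheme is monotone if it can be generated by adding balls one at a time, a property that can be checked on two boxes. We prove that in every monotone scheme the number of boxes with exactly $r$ balls is asymptotically normal if and only if its variance tends to infinity. The weights, the numbers of balls and boxes, and $r$ may all vary arbitrarily, and no moment condition or local limit theorem is assumed. We also obtain a universal formula for the variance, joint normality, and a limit theorem for inverse allocation schemes. The result covers all log-concave weights, P\'olya urns, random forests and permutations with a given number of cycles, in every range of the parameters.
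\end{abstract}

\section{Introduction}

When $n$ balls are thrown independently and uniformly into $N$ boxes, the number of empty boxes is asymptotically normal exactly when its variance tends to infinity. This theorem of R\'enyi \cite{ren} is the ideal form of a central limit theorem (CLT): it prescribes no relation between $n$ and $N$, and its only hypothesis is plainly necessary. It has been sharpened and extended in many ways for independently thrown balls; see \cite{ksc,eng,hj,bg,bago}.

Kolchin's generalized allocation schemes (GAS) \cite{kol,jan12} form a much larger class. Here the contents $\xi_1,\dots,\xi_N$ of the boxes are independent identically distributed (iid) integer variables conditioned to have sum $n$. Bobecka, Hitczenko, L\'opez-Bl\'azquez, Rempa\l a and Weso\l owski \cite{bhlrw} used factorial cumulants to prove normality of
\[
S^{(r)}=\#\{i:\xi_i=r\}
\]
in four such schemes, and in two generalized inverse allocation schemes (GIAS). They asked for general conditions under which a GAS or a GIAS is asymptotically normal.

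The general results available are conditional limit theorems, which go back to Steck \cite{ste} and Holst \cite{hol}; recent versions are due to Klein, Lagnoux and Petit \cite{klp} and Mirakhmedov \cite{mir}. They require the unconditioned sum to be nearly Gaussian, with control of its characteristic function. These hypotheses have to be verified regime by regime, and they fail when a few boxes hold a positive fraction of the balls. Such regimes have been studied separately for particular models, notably by Pavlov \cite{pav77,pav} for forests. Closest in spirit to the present paper are Nerman \cite{ner} and Janson \cite{jan07}. They use stochastic monotonicity to pass from a given joint limit theorem for the statistic and the sum to a conditional one.

We show that monotonicity alone is enough. Call a GAS \emph{monotone} if, when there are only two boxes, the content of the first is stochastically nondecreasing in the number of balls. Our main result, Theorem~\ref{main}, says that along any sequence of monotone schemes
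\[
\frac{S^{(r)}-\E S^{(r)}}{\sqrt{\var\, S^{(r)}}}\stackrel d\to{\cal N}(0,1)
\quad\Longleftrightarrow\quad \var\, S^{(r)}\to\infty ,
\]
and that in this case, with $p=\P(\xi_1=r)$,
\be\label{varformula}
\var\, S^{(r)}\sim Np\left(1-p-\frac{p\,(r-n/N)^2}{\var\,\xi_1}\right).
\ee
The weights, $N$, $n$ and $r$ are arbitrary, and the value $r$ may be replaced by any interval. All the allocation schemes of \cite{bhlrw} are monotone. Inverse schemes are treated in Theorem~\ref{gias}.

The proof uses neither Fourier analysis nor explicit formulas for moments. In Section~\ref{sec:mono} we cut the boxes into blocks and reduce the CLT to showing that the regression of a block's count on its number of balls is nearly linear. Section~\ref{sec:reg} contains the key step, Proposition~\ref{key}. It says that in a monotone scheme either this regression is negligible for threshold counts, or the contents of the boxes automatically satisfy a fourth moment bound. The main theorem is proved in Section~\ref{sec:clt} and applied in Section~\ref{sec:appl}.

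Several ingredients are borrowed. Monotonicity of conditioned sums goes back to Efron \cite{efr} and is studied in \cite{lig,lw,rcg,fle}. In particular, Rafferty, Chleboun and Grosskinsky \cite{rcg} show that it is incompatible with condensation at a finite density. The reduction to blocks follows the pattern of the Boltzmann--Gibbs principle \cite{kl}. Lemma~\ref{corr}(a) is an analogue of the maximal correlation formula of Dembo, Kagan and Shepp \cite{dks}, and is proved by the standard passage from Lipschitz contraction to a spectral bound. Proposition~\ref{key} was suggested by the lower bounds for convolution tails of Foss and Korshunov \cite{fk}, and Lemma~\ref{refl} uses Ornstein's coupling \cite{orn}.

Our method gives uniform convergence but no explicit rate. We do not know whether the error is $O(\var^{-1/2}S^{(r)})$ in all monotone schemes.

\section{Monotone schemes}\label{sec:mono}

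Let $w=(w_k)_{k\ge0}$ be nonnegative weights whose support is an interval of integers containing $0$. The GAS with $N$ boxes and $n$ balls is the law
\be\label{gas}
\P_{N,n}(\xi_1=k_1,\dots,\xi_N=k_N)=\frac{w_{k_1}\cdots w_{k_N}}{w^{*N}_n},\qquad k_1+\dots+k_N=n,
\ee
where $w^{*N}$ is the convolution power. We consider only those $n$ for which $w_n^{*N}>0$. The weights are \emph{monotone} if the law of $\xi_1$ under $\P_{2,n}$ is stochastically nondecreasing in $n$. The following consequence is obtained by a standard argument (compare \cite{lig,rcg}).

\begin{prop}\label{grow}
If $w$ is monotone, then for every $N$ the laws $\P_{N,n}$ and $\P_{N,n+1}$ can be coupled so that the second configuration is the first with one ball added.
\end{prop}

\begin{proof}
Let $Q_t$ be the quantile function of $\xi_1$ under $\P_{2,t}$. By symmetry, $t-Q_t(u)=Q_t(1-u)$ for almost every $u$. So both coordinates of $(Q_t(u),t-Q_t(u))$ are nondecreasing in $t$.

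Consider the Markov chain that picks two boxes at random and replaces their contents by $(Q_t(u),t-Q_t(u))$, where $t$ is their total and $u$ is uniform on $(0,1)$. On configurations with $n$ balls this chain is aperiodic and reversible with respect to $\P_{N,n}$. It is irreducible because the support of $w$ is an interval. Two copies driven by the same randomness preserve the coordinatewise order. Start them from ordered configurations with $n$ and $n+1$ balls, and take a limit point of their joint laws.
\end{proof}

From now until the end of Section~\ref{sec:clt}, $w$ is monotone and $(\xi_1,\dots,\xi_N)$ follows one of two models:
\begin{itemize}
\item[(A)] the law $\P_{N,n}$;
\item[(B)] iid variables with law $w$ and a finite fourth moment.
\end{itemize}
Model (B) is needed only for inverse schemes. A \emph{block} is a set of boxes, and its \emph{total} is the number of balls in it. In both models, disjoint blocks are independent given their totals, and a block with $m$ boxes and total $x$ has the law $\P_{m,x}$. We write $\|\cdot\|_q$ for the $L^q$ norm. The letters $c,C$ denote positive constants that may change from line to line.

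\begin{lem}\label{corr}
{\em (a)} If $Y$ and $Y'$ are functions of disjoint blocks of sizes $a$ and $b$, then
\be\label{maxcorr}
\cov(Y,Y')^2\le\frac{ab}{(N-a)(N-b)}\,\var\, Y\ \var\, Y'.
\ee
{\em (b)} Let $Y_1,\dots,Y_k$ be the values of one function on $k$ disjoint blocks of size $a$, and let $\Sigma=\sum_jY_j$. Then
\be\label{varbound}
|\var\,\Sigma-k\var\, Y_1|\le\frac{ka}N\,k\var\, Y_1,\qquad\mbox{and so}\qquad \var\,\Sigma\le2k\var\, Y_1 .
\ee
{\em (c)} If moreover $ka\le N/3$ and $\E Y_1=0$, then, with an absolute constant $C$,
\be\label{ros}
\E\Sigma^4\le C\left(k^2(\E Y_1^2)^2+k\E Y_1^4\right).
\ee
\end{lem}

\begin{proof}
(a) Only model (A) needs a proof. Let $X,X'$ be the totals of the two blocks. By conditional independence we may assume that $Y$ is a function of $X$ and $Y'$ is a function of $X'$. Put ${\cal K}\psi(x)=\E(\psi(X')\mid X=x)$.

Given $X=x$, the remaining boxes have the law $\P_{N-a,n-x}$. When a ball is added to them as in Proposition~\ref{grow}, $X'$ increases by $0$ or $1$, and its mean increases by $b/(N-a)$. Hence the Lipschitz constant of ${\cal K}\psi$ is at most $b/(N-a)$ times that of $\psi$. The adjoint ${\cal K}^*$ has the same property with the factor $a/(N-b)$. So every nonconstant eigenfunction of the self-adjoint operator ${\cal K}^*{\cal K}$ has eigenvalue at most $ab/((N-a)(N-b))$. This is \eqref{maxcorr}.

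(b) This follows from (a), since $(k-1)a/(N-a)\le ka/N$.

(c) Take $k$ further blocks, with values $Y_j'$ and sum $\Sigma'$. Exchanging any block with its partner preserves the law, so the differences $Y_j-Y_j'$ may be given independent random signs. Therefore
\[
\E(\Sigma-\Sigma')^4\le3\E\Big(\sum_j(Y_j-Y_j')^2\Big)^2 .
\]
By (b), applied to blocks of size $2a$, this is bounded by the right-hand side of \eqref{ros}. By (a), the correlation of $\Sigma^2$ and $\Sigma'^2$ is at most $1/2$. Hence
$\var\,\Sigma^2\le\E(\Sigma^2-\Sigma'^2)^2\le4\|\Sigma-\Sigma'\|_4^2\|\Sigma\|_4^2$, and so
\be\label{desym}
\|\Sigma\|_4^2\le\|\Sigma\|_2^2+4\|\Sigma-\Sigma'\|_4^2 .
\ee
Together with (b), this proves \eqref{ros}.
\end{proof}

Write $\xi=\xi_1$ and $\sigma^2=\var\,\xi$. For a function $g$ on the integers, $\E g$ and $\var\, g$ refer to $g(\xi)$, and $\rho(g)$ is the correlation coefficient of $g(\xi)$ and $\xi$. Put
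\[
S_m(g)=\sum_{i=1}^mg(\xi_i),\qquad X_m=\sum_{i=1}^m\xi_i,\qquad G_m(g)=\E(S_m(g)\mid X_m)-m\E g .
\]
By Proposition~\ref{grow}, if $g$ is nondecreasing then $G_m(g)$ is a nondecreasing function of $X_m$. We also have
\be\label{kappa}
\cov(g(\xi_1),\xi_2)=-\kappa\,\cov(g(\xi),\xi),
\ee
with $\kappa=1/(N-1)$ in model (A), where $X_N$ is constant, and $\kappa=0$ in model (B). Consequently, for $m\le N/2$,
\be\label{lower}
\|G_m(g)\|_2^2\ge\frac{\cov(S_m(g),X_m)^2}{\var\, X_m}\ge\frac12\,\rho(g)^2\,m\var\, g .
\ee

We now consider sequences of models with $N\to\infty$. Every object may depend on the index of the sequence, which we suppress. Let $\E g=0$ and $\tau^2=\E g^2$. We say that
\begin{itemize}
\item $g$ is \emph{tame} if $N\tau^2\to\infty$ and $\E[g^2;|g|>K]=o(\tau^2)$ for every sequence $K\to\infty$;
\item $g$ is \emph{flat} if $\|G_m(g)\|_2^2=o(m\tau^2)$ for every sequence $m$ with $m=o(N)$ and $m\tau^2\to\infty$.
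\end{itemize}

\begin{lem}\label{ui}
If $g$ is tame, $m=o(N)$ and $m\tau^2\to\infty$, then the variables $S_m(g)^2/(m\tau^2)$ are uniformly integrable.
\end{lem}

\begin{proof}
Truncate $g$ at $K=\tau\sqrt m$ and center both parts. After division by $\tau\sqrt m$, the sum of the bounded parts is bounded in $L^4$ by \eqref{ros}. The sum of the other parts tends to $0$ in $L^2$ by \eqref{varbound}.
\end{proof}

\begin{prop}\label{block}
Let $g_1,\dots,g_J$ be tame and flat, with variances $\tau_j^2$. Suppose that the correlation matrix of $(g_j(\xi))_j$ converges to $\Gamma$, and put $Z_j=S_N(g_j)/(\tau_j\sqrt N)$. Then the covariance matrix of $Z=(Z_j)$ converges to $\Gamma$. For each $t\in\R^J$, the conditional law of $\langle t,Z\rangle$ given $X_N$ converges weakly, in probability, to ${\cal N}(0,\langle t,\Gamma t\rangle)$.
\end{prop}

\begin{proof}
Let $g=\sum_jt_jg_j/\tau_j$, so that $\E g^2\to\gamma:=\langle t,\Gamma t\rangle$. Choose $m=o(N)$ with $m\tau_j^2\to\infty$ for all $j$. Split the boxes into $k=\lfloor N/m\rfloor$ blocks of size $m$ and a remainder. Let $D_l$ be the sum of $g$ over the $l$th block minus its conditional expectation given the total of that block. By \eqref{varbound},
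\[
\Big\|S_N(g)-\sum_{l=1}^kD_l\Big\|_2\le\sqrt{2k}\,\|G_m(g)\|_2+\sqrt{2m\E g^2}=o(\sqrt N).
\]
Given all the block totals, which determine $X_N$, the $D_l$ are independent and centered. Also $\E D_1^2=m(\gamma+o(1))$, by \eqref{varbound} and flatness. This gives the convergence of the covariances.

By Lemma~\ref{ui}, $D_1^2/m$ is uniformly integrable. The conditional variance of $D_l/\sqrt m$ is a function of the $l$th block, and is uniformly integrable too. Truncating it and applying \eqref{varbound} shows that the average of these $k$ conditional variances tends to $\gamma$ in probability. Finally, for each $\delta>0$ the conditional Lindeberg sum has expectation at most $m^{-1}\E[D_1^2;|D_1|>\delta\sqrt N]$, which tends to $0$. Lindeberg's theorem, applied conditionally on the totals, completes the proof.
\end{proof}

\section{Regression on the block total}\label{sec:reg}

Fix $m\le N/2$ and pair box $i$ with box $m+i$, for $i\le m$. Put
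\[
\Delta_i=\xi_i-\xi_{m+i},\qquad \Delta_ig=g(\xi_i)-g(\xi_{m+i}),
\]
and omit the index when $i=1$. Let $X'_m$ and $S'_m(g)$ be the analogues of $X_m$ and $S_m(g)$ for the boxes $m+1,\dots,2m$.

Let $\F$ be generated by the unordered pairs $\{\xi_i,\xi_{m+i}\}$. Let $\eps_i$ be the sign of $\Delta_i$, chosen by a fair coin if $\Delta_i=0$. Given $\F$, the $\eps_i$ are independent and symmetric. In particular,
\be\label{diffs}
m\E\Delta^2=\E(X_m-X_m')^2,\qquad m\E\Delta^4\le\E(X_m-X_m')^4 .
\ee
By \eqref{kappa},
\be\label{paircov}
\E[\Delta g\cdot\Delta]=2(1+\kappa)\cov(g(\xi),\xi).
\ee
A \emph{threshold} is a function $h=\one_{[r,\infty)}$.

\begin{prop}\label{key}
For every $c_0>0$ there is $C_0$ with the following property. Let $h$ be a threshold and $v=\var\, h$. If $m\le N/6$, $mv\ge C_0$ and $\|G_m(h)\|_2^2\ge c_0mv$, then
\[
\|X_m-X_m'\|_4\le C_0\,\rho(h)\,\sigma\sqrt m .
\]
\end{prop}

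\begin{proof}
Constants in this proof depend only on $c_0$. Write $X=X_m$, $S=S_m(h)$, $S'=S_m'(h)$ and $\gamma=\cov(h(\xi),\xi)=\rho(h)\sigma\sqrt v$. Write $G=G(X)$ for $G_m(h)$. It is centered, and $\|G\|_4\le C\sqrt{mv}$ by \eqref{ros}. By H\"older's inequality, $\E G_+=\E G_-\ge c\sqrt{mv}$. The Paley--Zygmund inequality then gives $c_1>0$ such that
\[
\P(G\ge\Lambda)\ge c_1,\qquad\P(G\le-\Lambda)\ge c_1,\qquad\mbox{where }\Lambda=c_1\sqrt{mv}.
\]
Since $G$ is nondecreasing, there is $x_0$ such that $Y=X-x_0$ satisfies $GY\ge0$. Then $\E|GY|=\cov(S,X)\le m\gamma$.

Suppose that $|G(x)|<\Lambda$ and $x\ge x_0$. Then $Y\ge x-x_0$ on the event $\{G\ge\Lambda\}$, so $c_1\Lambda(x-x_0)\le m\gamma$. The case $x\le x_0$ is symmetric. Thus
\be\label{bulk}
|Y|\le y:=\frac{m\gamma}{c_1\Lambda}=c_1^{-2}\rho(h)\sigma\sqrt m\qquad\mbox{on }\{|G|<\Lambda\}.
\ee

Let $\varphi(x)=(x-x_0)^3|x-x_0|$, an increasing function. By Proposition~\ref{grow}, $\E(S'\mid X)$ is nonincreasing in $X$, so $\cov(S',\varphi(X))\le0$. Exchanging the two boxes of the $i$th pair, we get
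\begin{align*}
\E|G|Y^4=\cov(S,\varphi(X))&\le\E(S-S')\varphi(X)
=\frac12\sum_{i=1}^m\E\big[\Delta_ih\,\big(\varphi(X)-\varphi(X-\Delta_i)\big)\big]\\
&\le8\,\E\big[|Y|^3Q\big]+8m\E\Delta^4,
\end{align*}
where $Q=\sum_i\Delta_ih\cdot\Delta_i$ is a sum of nonnegative terms.

By \eqref{paircov}, $\E Q\le4m\gamma$. By \eqref{ros} for blocks of size two, and by \eqref{diffs},
\[
\|Q-\E Q\|_4\le C\big((m\E\Delta^2)^{1/2}+(m\E\Delta^4)^{1/4}\big)\le C\|X-X_m'\|_4\le C\|Y\|_4 .
\]
Hence $\E|G|Y^4\le C\|Y\|_4^3(m\gamma+\|Y\|_4)$. Combined with \eqref{bulk}, this gives
\[
\|Y\|_4^4\le y^4+\Lambda^{-1}\E|G|Y^4\le y^4+Cy\|Y\|_4^3+C\Lambda^{-1}\|Y\|_4^4 .
\]
If $mv$ is large enough, the last term is at most $\frac12\|Y\|_4^4$, which is finite. It follows that $\|Y\|_4\le Cy$. Since $\|X-X_m'\|_4\le2\|Y\|_4$, the proof is complete.
\end{proof}

\begin{cor}\label{dich}
Let $h$ be a sequence of thresholds, $v=\var\, h$, and $Nv\to\infty$.

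{\em (a)} If $\rho(h)\to0$, then $h-\E h$ is flat.

{\em (b)} If $\rho(h)\ge c>0$ and $d=\sigma/\sqrt v$, then
\[
\E(\xi-\E\xi)^4=O(vd^4),\qquad\P(|\Delta|\ge cd/4)\ge c^2v/4 .
\]
\end{cor}

\begin{proof}
(a) Otherwise Proposition~\ref{key} applies along a subsequence. With \eqref{diffs} and \eqref{paircov} it gives $\sigma\sqrt m\le C_0\rho(h)\sigma\sqrt m$, a contradiction.

(b) By \eqref{lower}, Proposition~\ref{key} applies with $c_0=c^2/2$ and $m=\lceil C_0/v\rceil$. So $\E\Delta^4=O(m\sigma^4)=O(vd^4)$ by \eqref{diffs}. The first claim follows from \eqref{desym} with $k=a=1$. Next, $\E|\Delta h|=\E(\Delta h)^2\le4v$ and $\|\Delta\|_2\le2d\sqrt v$. By \eqref{paircov},
\[
2cvd\le\E[\Delta h\cdot\Delta]\le cvd+2d\sqrt v\;\P(|\Delta|\ge cd/4)^{1/2},
\]
which proves the second claim.
\end{proof}

An occupancy count is a difference of two threshold counts. Its variance may be much smaller than theirs, and then Corollary~\ref{dich}(a) is too crude. The next lemma works on the finer scale. We use the Littlewood--Offord inequality of Erd\H os \cite{erd}: if $k$ of the numbers $a_i$ are at least $d>0$, and the $\eps_i$ are independent symmetric signs, then
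\be\label{lo}
\P\Big(\sum_i\eps_ia_i\in[x,x+L]\Big)\le\frac{C(1+L/d)}{\sqrt k}\qquad(x\in\R,\ L\ge0).
\ee

\begin{lem}\label{refl}
Consider a sequence of finite deterministic arrays $(a_i,b_i)$ with $a_i\ge0$, and independent symmetric signs $\eps_i$. Put $X=\sum\eps_ia_i$, $W=\sum\eps_ib_i$ and $R=\{i:b_i\ne0\}$. Let $G=U-V$, where $U$ and $V$ are nondecreasing functions. Suppose that $M\to\infty$, $s\to\infty$, $d>0$, and that
\begin{itemize}
\item[{\em (i)}] at least $cM$ indices $i\notin R$ have $a_i\ge d$, for a constant $c>0$;
\item[{\em (ii)}] $\sum b_i^2=O(s^2)$, $\ \max|b_i|=o(s)$, $\ \sum_Ra_i^2=O(Md^2)$, $\ \max_Ra_i=o(d\sqrt M)$, and $\sum a_ib_i=o(sd\sqrt M)$;
\item[{\em (iii)}] $\E U(X)^2+\E V(X)^2=O(M)$ and $\E G(X)^2=O(s^2)$.
\end{itemize}
Then $\E[WG(X)]=o(s^2)$.
\end{lem}

\begin{proof}
We construct a second uniformly distributed sign vector $\tilde\eps$ that nearly reverses $W$ and nearly preserves $X$. A tilde marks quantities computed from $\tilde\eps$.

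Let $Y=\sum_R\eps_ia_i$. By (ii) and Lindeberg's theorem, we may pass to a subsequence along which $(W/s,Y/(d\sqrt M))$ converges in law to a pair of independent centered normal variables, possibly degenerate. Changing the sign of $W$ does not change this limit. So the signs on $R$ can be coupled in such a way that
\[
W+\tilde W=o_P(s),\qquad Y-\tilde Y=o_P(d\sqrt M).
\]

Order the indices in (i) by the size of $a_i$, and split them into a lower half $B_1$ and an upper half $B_2$. There is $D\ge d$ such that $d\le a_i\le D$ on $B_1$ and $a_i\ge D$ on $B_2$. Start a walk at $z=Y-\tilde Y$ and add the steps $2\eps_ia_i$, $i\in B_1$, one by one. Put $\tilde\eps_i=-\eps_i$ until the walk first enters $[-2D,2D]$. Put $\tilde\eps_i=\eps_i$ for all remaining $i\notin R$. Then $\tilde\eps$ is uniformly distributed.

Let $\Sigma$ be the sum of all the steps, and suppose that $z>2D$. The steps are at most $2D$ in size, so the walk cannot become negative without first entering the interval at a positive point. By the symmetry of the later steps, $\P(z+\Sigma<0\mid z)$ is at most half the conditional probability of entering. The case $z<-2D$ is symmetric. Hence the walk fails to enter with conditional probability at most $\P(|\Sigma|\le|z|\mid z)$, which is $o_P(1)$ by \eqref{lo}. We conclude that
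\[
\P(|X-\tilde X|\le2D)\to1 .
\]

Fix $K,\delta>0$. Except with probability $O(K^{-2})$, both $|U(X)|$ and $|U(\tilde X)|$ are at most $K\sqrt M$. Suppose that in addition $|U(X)-U(\tilde X)|>\delta s$ and $|X-\tilde X|\le2D$. Then $U$ crosses a multiple of $\delta s$ between $X$ and $\tilde X$. So $X$ lies within $2D$ of one of at most $1+2K\sqrt M/(\delta s)$ deterministic points. By \eqref{lo}, applied to $B_2$, this has probability
\[
O\big(M^{-1/2}+K/(\delta s)\big)=o(1).
\]
The same argument applies to $V$. Thus $G(X)-G(\tilde X)=o_P(s)$.

Finally,
\[
2\E[WG(X)]=\E\big[W(G(X)-G(\tilde X))\big]+\E\big[(W+\tilde W)G(\tilde X)\big].
\]
After division by $s^2$, both integrands tend to $0$ in probability. They are also bounded in $L^{4/3}$, because $W/s$ is bounded in $L^4$ and $G(X)/s$ in $L^2$. The lemma follows.
\end{proof}

We return to the allocation models. Let $f=h_1-h_2$ be the indicator of an interval, where $h_1$ is a threshold and $h_2$ is a threshold or zero. Let $v=\max(\var\, h_1,\var\, h_2)$, so that $\var\, f\le4v$.

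\begin{cor}\label{flat}
Let $\ell$ be affine with $\var\,\ell\le\var\, f$, and let $g=f-\ell$ be centered and tame, with $\tau^2=\E g^2\le\var\, f$. Let $m=o(N)$ and $s^2=m\tau^2\to\infty$. Put
\[
M=mv,\qquad a_i=|\Delta_i|,\qquad b_i=\eps_i\Delta_ig .
\]
Suppose that for every $\theta\in(0,1)$ there are $\F$-measurable $b_i'\in\{0,b_i\}$ such that
\[
\E\sum_i(b_i-b_i')^2\le(4\theta+o(1))s^2,
\]
and such that, for some $d$, the array $(a_i,b_i')$ satisfies {\em (i)} and {\em (ii)} of Lemma~\ref{refl} in probability. Then $\|G_m(g)\|_2^2=o(s^2)$.
\end{cor}

\begin{proof}
The $a_i$ and $b_i$ are $\F$-measurable. Given $\F$, the total $X_m$ is an increasing affine function of $\sum\eps_ia_i$, and $S_m(g)-S_m'(g)=\sum\eps_ib_i$. Each of the three terms in
\[
G:=G_m(g)=G_m(h_1)-G_m(h_2)-G_m(\ell)
\]
is a monotone function of $X_m$ with second moment $O(M)$, by \eqref{varbound}. Also $\E G^2\le2s^2$. So (iii) holds conditionally on $\F$, in probability.

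Since Lemma~\ref{refl} holds for every sequence, its conclusion is uniform in the bounds of its hypotheses, and it may be applied conditionally. With $W=\sum\eps_ib_i'$ we obtain $\E(WG\mid\F)=o_P(s^2)$. The variable $W$ is a conditional expectation of $S_m(g)-S_m'(g)$, so $W^2/s^2$ is uniformly integrable by Lemma~\ref{ui}. Hence $\E[WG]=o(s^2)$.

By \eqref{maxcorr}, $\E[S_m'(g)G]=o(s^2)$. Therefore
\[
\E G^2=\E[S_m(g)G]=\E\Big[G\sum_i\eps_i(b_i-b_i')\Big]+o(s^2)\le(\sqrt{8\theta}+o(1))s^2,
\]
and $\theta$ is arbitrary.
\end{proof}

One difficulty remains. If $f$ is almost affine on the typical values of $\xi$, the small residual $g$ might owe its variance to very rare large values. Monotonicity rules this out.

\begin{prop}\label{tails}
Let $f$ be an indicator, let $\ell$ be affine, and let $g=f-\ell$ be centered with variance $\tau^2$. If $N\tau^2\to\infty$, $\tau^2=o(\var\, f)$ and $\E(\ell-\E\ell)^4=O(\var\, f)$, then $g$ is tame.
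\end{prop}

\begin{proof}
Replacing $(f,\ell)$ by $(1-f,1-\ell)$ if necessary, assume that $p=\E f\le1/2$. Put $u=\lceil3/p\rceil$, so that $u=o(N)$ and $\delta:=u\tau^2\to0$. Let
\[
h=\one_{\{\ell\ge1/2\}},\qquad H=S_u(h),\qquad Z=S_u(\ell).
\]
By \eqref{ros}, $\E Z^4=O(1)$. The function $\ell$ is not constant, so $Z$ is a strictly monotone function of $X_u$. Whatever the sign of the slope of $\ell$, Proposition~\ref{grow} shows that the law of $H$ given $Z=z$ is stochastically nondecreasing in $z$.

Replace the variables $f(\xi_u),\dots,f(\xi_1)$, one at a time, by independent Bernoulli variables. By \eqref{maxcorr}, each replacement changes the law of their sum by $O(\sqrt{pu}/N)=O(1/N)$ in total variation. So $S_u(f)$ and $S_{u-1}(f)$ are within $o(1)$ of binomial laws. In particular, they take each of the values $0,1,3$ with probability at least $c$.

Except with probability $O(\delta)$, we have $|S_u(g)|<1/2$ and $|g(\xi_i)|<1/2$ for all $i\le u$. In that case $H=S_u(f)$ and $|H-Z|<1/2$. Hence
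\[
\P\big(H\ne j\;\big|\;|Z-j|<1/2\big)=O(\delta),\qquad j=0,3 .
\]
By stochastic monotonicity it follows that
\be\label{pin}
\P(H\in\{1,2\}\mid Z=z)=O(\delta)\qquad\mbox{uniformly in }|z|\ge4 .
\ee

For $i\le u$, let $E_i$ be the following event, which concerns the other $u-1$ boxes of the block. They all have $|g|<1/2$, exactly one of them has $f=1$, and the sum of $g$ over them is less than $1$ in absolute value. As above, $\P(E_i)\ge c$.

Let $K\ge8$ and $\psi=g^2\one_{\{|g|>K\}}$. The events $E_i\cap\{|g(\xi_i)|>K\}$ are disjoint. On the $i$th of them, $H\in\{1,2\}$ and $|Z|\ge|g(\xi_i)|-3\ge|g(\xi_i)|/2$. Thus, by \eqref{pin},
\[
u\,\E[\psi(\xi_1);E_1]\le4\,\E\big[Z^2;\,|Z|>K/2,\ H\in\{1,2\}\big]=O(\delta/K^2).
\]
Since $\E\psi^2\le\E g^4=O(p)$, inequality \eqref{maxcorr} gives $\E[\psi(\xi_1);E_1]\ge c\,\E\psi-O(1/N)$. Consequently
\[
\E\psi=O(\tau^2/K^2+1/N),
\]
which is $o(\tau^2)$ when $K\to\infty$.
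\end{proof}

\section{Central Limit Theorem: general monotone weights}\label{sec:clt}

To see what normalization to expect, take the number of empty boxes for independently thrown balls with $n=o(N)$. The indicator of an empty box has variance about $n/N$. However, it agrees with the affine function $1-k$ at $k=0$ and $k=1$, and affine functions contribute nothing once the total is fixed. What is left has variance about $n^2/(2N^2)$, and the count has variance about $n^2/(2N)$. The theorem below says that subtracting the best affine approximation is the only correction ever needed.

Let $I$ be an interval of integers, possibly a single point or a half-line. Let $f=\one_I$ and $S=S_N(f)=\#\{i:\xi_i\in I\}$. Define
\be\label{tau}
p=\E f,\qquad\beta=\frac{\cov(f(\xi),\xi)}{\sigma^2},\qquad\tau^2=p(1-p)-\beta^2\sigma^2,
\ee
with $\beta=0$ if $\sigma=0$. Put $\ell(k)=p+\beta(k-\E\xi)$ and $g=f-\ell$. Then $g(\xi)$ is centered, is uncorrelated with $\xi$, and has variance $\tau^2$.

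\begin{thm}\label{main}
Consider any sequence of schemes \eqref{gas} with monotone weights, in which $w$, $N$, $n$ and $I$ may all vary and $\var\, S>0$. The following are equivalent:
\begin{itemize}
\item[{\em (a)}] $(S-\E S)/\sqrt{\var\, S}\stackrel d\to{\cal N}(0,1)$;
\item[{\em (b)}] $\var\, S\to\infty$;
\item[{\em (c)}] $N\tau^2\to\infty$.
\end{itemize}
When they hold, $\var\, S\sim N\tau^2$.

If these conditions hold for each of a fixed number of intervals, then the standardized counts are jointly asymptotically normal. That is, the Prokhorov distance between their joint law and the centered normal law with the same covariance matrix tends to $0$.
\end{thm}

For $I=\{r\}$ we have $\cov(f(\xi),\xi)=p(r-n/N)$, which gives \eqref{varformula}. The theorem rests on the following statement.

\begin{prop}\label{tf}
In both models {\em (A)} and {\em (B)}, if $N\tau^2\to\infty$ then $g$ is tame and flat.
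\end{prop}

\begin{proof}
It suffices to find, in any subsequence, a further subsequence along which the claim holds. Write $f=h_1-h_2$ as in Section~\ref{sec:reg}, and let $v_j=\var\, h_j$ and $v=\max(v_1,v_2)$. We may assume that the ratios $\var\, f/v$, $v_j/v$ and $\tau^2/v$ converge, as does $\rho(h_j)$ when $v_j/v\not\to0$. There are three cases.

In the first two we show that $g_0=f-p$ is flat, and this is enough. Indeed, \eqref{lower} then gives $\rho(f)\to0$, so that $\var\,\ell=o(\var\, f)$ and $\tau^2\sim\var\, f$. Since $g_0$ is bounded, $g=g_0-(\ell-p)$ is tame. By \eqref{varbound} it is also flat.

\medskip
\emph{Case 1: $\var\, f=o(v)$.} Let $q_-$ and $q_+$ be the probabilities that $\xi$ lies below and above $I$. Then $v_1=q_-q_++q_-p$ and $v_2=q_-q_++q_+p$, so
\[
q_-q_+\le v\le q_-q_++p(1-p).
\]
Hence $v\sim q_-q_+$. Since $q_-q_+\le(1-p)^2$, we also get $p\to0$, and so $p=o(v)$. We apply Corollary~\ref{flat} to the bounded function $g_0$. Here $s^2\sim mp=o(M)$.

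Fix $\theta\in(0,1)$. Choose $k_-$ below $I$ and $k_+$ above $I$ such that
\[
\P(\xi<k_-)\le\theta q_-\le\P(\xi\le k_-),\qquad\P(\xi>k_+)\le\theta q_+\le\P(\xi\ge k_+).
\]
Put $d=k_+-k_-$ and $b_i'=b_i\one_{\{a_i\le d\}}$. If $b_i'\ne b_i$, then one member of the $i$th pair is in $I$ and the other is outside $[k_-,k_+]$. By \eqref{maxcorr} this has probability at most
\[
2\theta p+2\sqrt p/(N-1)=(2\theta+o(1))p,
\]
because $Np\to\infty$. This is the required bound on $\E\sum(b_i-b_i')^2$.

Again by \eqref{maxcorr}, $\P(\xi_1\le k_-,\,\xi_2\ge k_+)\ge\frac12\theta^2q_-q_+$ for large $N$. A pair of this kind has $b_i=0$ and $a_i\ge d$. By \eqref{varbound}, the number of such pairs has variance at most twice its mean. So (i) holds with probability tending to $1$.

The set $R=\{i:b_i'\ne0\}$ has $O_P(s^2)$ elements, and on it $|b_i'|=1$ and $a_i\le d$. Since $s^2=o(M)$, all the conditions in (ii) follow. Thus $g_0$ is flat.

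\medskip
\emph{Case 2: $\var\, f\asymp v$, and for each $j$ either $v_j=o(v)$ or $\rho(h_j)\to0$.} If $m=o(N)$ and $mv\to\infty$, then $\|G_m(h_j)\|_2^2=o(mv)$ for $j=1,2$, by \eqref{varbound} or by Corollary~\ref{dich}(a). So $g_0$ is flat.

\medskip
\emph{Case 3: $\var\, f\asymp v$, and for some $j$ we have $v_j\asymp v$ and $\rho(h_j)\ge c$.} By Corollary~\ref{dich}(b) there is $d\asymp\sigma/\sqrt v$ such that
\be\label{light}
\E(\xi-\E\xi)^4=O(vd^4),\qquad\P(|\Delta|\ge d)\ge cv .
\ee
Since $\beta^2\sigma^2\le\var\, f$, we have $\beta=O(1/d)$, and so $\E(\ell-p)^4=O(v)$. If $\tau^2\asymp v$, then $\E g^4=O(\tau^2)$ and $g$ is tame. If $\tau^2=o(v)$, then $g$ is tame by Proposition~\ref{tails}.

To prove flatness we apply Corollary~\ref{flat} with $b_i'=b_i\one_{\{i>\theta m\}}$. Clearly $\E\sum(b_i-b_i')^2\le4\theta s^2$. By \eqref{light} and \eqref{varbound}, the pairs with $i\le\theta m$ provide (i). Further,
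\[
\E\sum b_i^2=O(s^2),\qquad\E\sum a_i^2=O(Md^2),\qquad\E\sum a_i^4=O(Md^4).
\]
With $K=\sqrt s$, tameness gives $\E\sum b_i^2\one_{\{|b_i|>K\}}=o(s^2)$. These bounds imply the first four conditions in (ii).

For the last condition, note that $\E a_ib_i=\E[\Delta g\cdot\Delta]=0$ by \eqref{paircov}. By the Cauchy--Schwarz inequality, the terms of $\sum a_ib_i'$ with $|b_i|>K$ contribute $o(sd\sqrt M)$ in $L^1$. The sum of the other terms therefore has mean $o(sd\sqrt M)$. By \eqref{varbound} its variance is $O(K^2Md^2)=o(s^2Md^2)$. Hence $\sum a_ib_i'=o_P(sd\sqrt M)$, and $g$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\var\, S$ is bounded along a subsequence, then the standardized count lives on a lattice whose spacing is bounded below, and it cannot converge to ${\cal N}(0,1)$. So (a) implies (b).

Since $X_N=n$ is constant, $S-\E S=S_N(g)$. Thus $\var\, S\le2N\tau^2$ by \eqref{varbound}, and (b) implies (c).

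Under (c), Propositions~\ref{tf} and~\ref{block} give $\var\, S\sim N\tau^2$ and (a). For several intervals, apply the same propositions along subsequences on which the correlation matrices converge, and use the Cram\'er--Wold device.
\end{proof}

\begin{rem}{\em
Since the sequence in Theorem~\ref{main} is arbitrary, there is one function $\omega$, with $\omega(x)\to0$ as $x\to\infty$, such that
\[
\sup_x\left|\P\big(S-\E S\le x\sqrt{\var\, S}\big)-\Phi(x)\right|\le\omega(\var\, S)
\]
for all monotone weights and all $N$, $n$ and $I$. Here $\Phi$ is the standard normal distribution function.}
\end{rem}

\begin{rem}{\em
Monotonicity cannot be dropped. Take $N=2n$, $w_0=w_1=1$ and $w_n=\binom Nn/N$, with $w_2,\dots,w_{n-1}$ positive but sufficiently small. The number of empty boxes then equals $n$ or $N-1$, each with probability tending to $1/2$.

Nor can the boxes be allowed different weights, even log-concave ones. Take $2n$ boxes with weights $(1,1,0,\dots)$, one box with all weights equal to $1$, and $n$ balls. The number of balls in the first $2n$ boxes is binomial $b(2n,1/2)$ conditioned to be at most $n$. So the number of empty boxes has a half-normal limit.}
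\end{rem}

\section{Applications}\label{sec:appl}

\subsection{Criteria for monotonicity}

Part (a) below is Efron's theorem \cite{efr}. The monotonicity of the quotient in part (b) was identified as a necessary condition in \cite{rcg}.

\begin{prop}\label{crit}
The weights are monotone in each of the following cases:
\begin{itemize}
\item[{\em (a)}] $w$ is log-concave, that is, $w_k^2\ge w_{k-1}w_{k+1}$ for $k\ge1$;
\item[{\em (b)}] $w$ is positive, $w_{k+1}/w_k$ is nondecreasing, and $w_n/w_n^{*2}$ is nonincreasing.
\end{itemize}
\end{prop}

\begin{proof}
As a function of $k$, the ratio $\P_{2,n+1}(\xi_1=k)/\P_{2,n}(\xi_1=k)$ is proportional to $w_{n+1-k}/w_{n-k}$. In case (a) it is nondecreasing, with the values $0$ and $\infty$ allowed at the ends, and this implies the stochastic order. In case (b) it is nonincreasing on $\{0,\dots,n\}$ and is at most $1$ at $k=0$. So $\P_{2,n+1}(\xi_1=k)\le\P_{2,n}(\xi_1=k)$ for every $k\le n$, which again gives the order.
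\end{proof}

\subsection{Occupancy in generalized allocation schemes (GAS)}

\begin{thm}\label{examples}
In each of the models of Sections~\ref{ex1}--\ref{ex4}, and for arbitrary variation of $N$, $n$, $r$ and the parameters of the weights, $S^{(r)}$ is asymptotically normal if and only if its variance tends to infinity. In that case \eqref{varformula} holds.
\end{thm}

By Theorem~\ref{main}, we only have to check monotonicity. Many individual regimes of these models are of course known; see \cite{ksc,kol,pav,bhlrw,mir}. The point is that no restriction on the regime remains.

\subsubsection{Log-concave weights}\label{ex1}
Proposition~\ref{crit}(a) covers indistinguishable balls ($w_k=1$), distinguishable balls ($w_k=1/k!$) and coloured balls ($w_k=\binom Mk$), with or without an upper limit on the content of a box. In \cite{bhlrw} these three models are treated for fixed $r$ and $N/n\to\lambda\in(0,\infty]$, with $M\ge n$ in the third.

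The weights $w_k=1/(k+1)!$ describe the block sizes, less one, of a uniform partition of $n+N$ points into $N$ blocks. The outdegrees of a simply generated tree with $N$ vertices have, up to order, the law $\P_{N,N-1}$ \cite[Section~15]{jan12}. So the theorem also applies to degree counts in such trees, for any log-concave weights, which may depend on $N$.

\subsubsection{P\'olya urns}
Let $w_k=\Gamma(a+k)/(k!\,\Gamma(a))$ with $a>0$. These weights are log-concave for $a\ge1$. For $a<1$, the ratio $w_{k+1}/w_k=(a+k)/(k+1)$ increases, and
\[
\frac{w_n}{w_n^{*2}}=\prod_{j=0}^{n-1}\frac{a+j}{2a+j}
\]
decreases. So Proposition~\ref{crit}(b) applies.

\subsubsection{Random forests}
In a uniform labelled forest with $N$ roots and $n$ other vertices, the numbers of non-root vertices in the trees form a GAS with $w_k=(k+1)^{k-1}/k!$. Abel's identity gives $w^{*2}_n=2(n+2)^{n-1}/n!$. Hence
\[
\frac{w_{k+1}}{w_k}=\Big(1+\frac1{k+1}\Big)^k,\qquad\frac{w_n^{*2}}{w_n}=2\Big(1+\frac1{n+1}\Big)^{n-1}.
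\]
Both sequences increase, because $(1+1/x)^x$ does. For plane forests, $w_k$ is the $k$th Catalan number. Then $w_n^{*2}=w_{n+1}$, and $w_{k+1}/w_k=2(2k+1)/(k+2)$ increases.

In both cases Proposition~\ref{crit}(b) applies. The result includes the range where $n$ is of order $N^2$ or larger, in which a few trees contain most of the vertices.

\subsubsection{Permutations with a given number of cycles}\label{ex4}
Take a uniform permutation of $n+N$ points with $N$ cycles. Its cycle lengths, less one and in random order, form a GAS with $w_k=1/(k+1)$. Here $w_{k+1}/w_k$ increases, and so does
\[
\frac{w_n^{*2}}{w_n}=\frac{2(n+1)}{n+2}\sum_{j=1}^{n+1}\frac1j .
\]

\subsection{Occupancy in generalized inverse allocation schemes (GIAS)}

Let $\eta_1,\dots,\eta_N$ be iid with law $w$, and let $\eta_0$ be an independent nonnegative integer variable. Following \cite{bhlrw}, a GIAS is a probability law of the form
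\be\label{eq:gias}
\P(\xi_1=k_1,\dots,\xi_N=k_N)=C\,\P\Big(\eta_1=k_1,\dots,\eta_N=k_N\;\Big|\;\sum_{i=0}^N\eta_i=n+\sum_{i=1}^Nk_i\Big).
\ee
The right-hand side is $w_{k_1}\cdots w_{k_N}$ times a function of $\sum k_i$. So, given that $T=\sum_i\xi_i$ equals $t$, the configuration has the law $\P_{N,t}$.

A criterion in terms of the variance alone is impossible here. For example, if the $\eta_i$ are Poisson and $n=0$, then $T$ is geometric. If $\E T\to\infty$ slowly compared with $N$, then $S^{(1)}=T$ with probability tending to $1$, and the limit is exponential. The next theorem shows that, under a contiguity assumption, the fluctuations of $T$ are the only obstruction.

Put $T^\circ=\sum_{i=1}^N\eta_i$. The law of $T$ is \emph{contiguous} to that of $T^\circ$ if $\P(T^\circ\in A)\to0$ implies $\P(T\in A)\to0$ for every sequence of sets $A$.

\begin{thm}\label{gias}
Consider a sequence of schemes \eqref{eq:gias} in which $w$ is monotone and has a finite fourth moment. Let $S=\#\{i:\xi_i\in I\}$ for an interval $I$, and define $p,\beta,\tau$ by \eqref{tau} with $\eta_1$ in place of $\xi$. Assume that $N\tau^2\to\infty$ and that the law of $T$ is contiguous to that of $T^\circ$. Put $L=Np+\beta(T-N\E\eta_1)$. Then
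\be\label{condclt}
\sup_x\left|\P\big(S-L\le x\tau\sqrt N\;\big|\;T\big)-\Phi(x)\right|\to0\quad\mbox{in probability}.
\ee
Consequently, for any sequences $a\in\R$ and $b>0$ with $N\tau^2/b^2\to\gamma\in[0,1]$,
\[
\frac{S-a}b\stackrel d\to{\cal N}(0,1)\quad\Longleftrightarrow\quad\frac{L-a}b\stackrel d\to{\cal N}(0,1-\gamma).
\]
\end{thm}

\begin{proof}
We have $S-L=S_N(g)$. Given the total, the configuration has the same law in the GIAS as in model (B). So the left-hand side of \eqref{condclt} is $\psi(T)$, where $\psi$ is the same deterministic function in both. By Propositions~\ref{tf} and~\ref{block}, $\psi(T^\circ)\to0$ in probability. Contiguity gives \eqref{condclt}. It follows that
\[
\E e^{it(S-a)/b}=e^{-\gamma t^2/2}\,\E e^{it(L-a)/b}+o(1)
\]
for every $t$, which proves the equivalence.
\end{proof}

As an illustration, consider the negative multinomial model
\[
\P(\xi_1=k_1,\dots,\xi_N=k_N)=\frac{(n+\sum k_i)!}{n!\prod k_i!}\Big(\frac qN\Big)^{\sum k_i}(1-q)^{n+1},
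\]
with $q$ bounded away from $1$. It has the form \eqref{eq:gias} with $\eta_0$ Poisson of mean $n+1$, and the other $\eta_i$ Poisson of mean $\lambda=(n+1)q/((1-q)N)$. For $I=\{r\}$,
\[
p=\frac{e^{-\lambda}\lambda^r}{r!},\qquad\beta=\frac{p(r-\lambda)}\lambda,\qquad\tau^2=p(1-p)-\beta^2\lambda .
\]
Suppose that $N\tau^2\to\infty$. Then $N\lambda\to\infty$, since $\tau^2\le\lambda$. The variable $T$ is negative binomial with mean $N\lambda$ and variance $N\lambda/(1-q)$, while $T^\circ$ is Poisson with mean $N\lambda$. The local limit theorems for these two laws give contiguity and the asymptotic normality of $T$. Hence
\[
\frac{S^{(r)}-Np}{\sqrt{N\big(\tau^2+\beta^2\lambda/(1-q)\big)}}\stackrel d\to{\cal N}(0,1).
\]
This was proved in \cite{bhlrw} when $r$ is fixed and $N/n$ and $q$ converge to positive limits.

\end{document}
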